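# Factorisations of polynomials and Fourier restriction to the moment curve modulo $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the number of ways a polynomial of degree $n$ can split into linear factors modulo $N$, in terms of its root clusters. A bound conjectured by Hickman and Wright turns out to be false for every $n\ge4$, and we find the optimal exponent with which it holds. The Fourier restriction estimates for the moment curve which motivated the conjecture are nevertheless true. Off the scaling line, we determine exactly when they hold with a constant independent of $N$.

## 1. Introduction

Let $n\ge 2$ and $y\in\mathbb Z^n$, and put $F_y(X)=\prod_{j=1}^n(X-y_j)$. Factorisation in $(\mathbb Z/N\mathbb Z)[X]$ is not unique, and we wish to compare

$$\mathcal N(y;N)=\#\{x\in(\mathbb Z/N\mathbb Z)^n: F_x\equiv F_y \bmod N\}
\qquad\text{with}\qquad
\Delta(y;N)=\prod_{j<l}\gcd(y_j-y_l,N).$$

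Congruences between polynomials are always coefficientwise. Hickman and Wright [HW1, Conjecture 7.6] proposed that

$$\mathcal N(y;N)\le C_{n,\varepsilon}N^\varepsilon\Delta(y;N).\tag{1}$$

This is a discrete analogue of the change of variables from roots to coefficients, whose Jacobian is the Vandermonde determinant. They obtained partial results in low degree and for well separated roots. In [HW2] they determined the order of $\mathcal N(0;p^\alpha)$ for large primes $p$.

Let $\tau:[0,\infty)\to[0,\infty)$ equal $a(a+1)/2$ at each integer $a$ and be linear between consecutive integers. Let $\rho$ be its inverse, so that

$$\rho(s)=\frac m2+\frac{s}{m+1}\qquad\text{when }\ \tau(m)\le s\le\tau(m+1),\ m\in\mathbb Z_{\ge0}.\tag{2}$$

Set $\kappa_n=2(n-\rho(n))/(n-1)$.

**Theorem 1.1.** *For every $n\ge2$ and $\varepsilon>0$, the estimate*
$$\mathcal N(y;N)\le C_{n,\varepsilon}N^\varepsilon\Delta(y;N)^{\kappa_n}$$
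*holds for all $y$ and $N$. The exponent $\kappa_n$ cannot be lowered, even if $N$ is restricted to the powers of a fixed prime $p\equiv1\bmod n$.*

We have $\kappa_2=\kappa_3=1$, $\kappa_4=10/9$ and $\kappa_5=7/6$, and $\kappa_n$ increases to $2$. Thus (1) holds if and only if $n\le3$. For example, if $N=5^{12k}$ and $F_y\equiv X^4-N$ has the roots $N^{1/4}\omega$ with $\omega^4=1$ in $\mathbb Z_5$, then $\Delta=N^{3/2}$ while $\mathcal N\ge cN^{5/3}$.

Theorem 1.1 follows from a finer statement at prime powers. Fix $p$, $\alpha\ge1$ and $y\in\mathbb Z_p^n$, and let $v$ be the $p$-adic valuation. For real $t>0$, the *clusters*
$$C_j(t)=\{l: v(y_l-y_j)\ge t\}$$
form a partition $\mathcal P_t(y)$ of $\{1,\dots,n\}$. Define $k_j\in(0,\alpha]$, a ball $B_j$ and a *terminal cluster* $Q_j$ by

$$\int_0^{k_j}|C_j(t)|\,dt=\alpha,\qquad B_j=\{z\in\mathbb Z_p:v(z-y_j)\ge k_j\},\qquad Q_j=C_j(k_j).\tag{3}$$

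The $B_j$ are the balls that make up the solution set of $F_y(z)\equiv0\bmod p^\alpha$. This description of sublevel sets is due to Phong, Stein and Sturm [PSS] in the euclidean case and to Wright [W] in the nonarchimedean case.

Let $\mathcal A_t=\{C_j(t):k_j\ge t\}$ be the family of *active* clusters at level $t$. Each is a disjoint union of terminal clusters (Lemma 2.1). Summing over those, put

$$b(C)=\sum_{Q\subset C}\big(|Q|-\rho(|Q|)\big).$$

Finally, with $\beta(a)=\tau(a)-a$, which interpolates $\binom a2$, define

$$\Lambda(y,\alpha)=\int_0^\infty\sum_{C\in\mathcal A_t}\big[\beta(|C|)+\beta(b(C))\big]\,dt .$$

**Theorem 1.2.** *For all $p$, $\alpha$ and $y$,*
$$\mathcal N(y;p^\alpha)\le C_n\,\alpha^{n-1}p^{\Lambda(y,\alpha)}.\tag{4}$$
*The quantity $\Lambda(\cdot,\alpha)$ is constant on $B_1\times\dots\times B_n$. If $p\ge n$, this set contains a point $x$ with*
$$\mathcal N(x;p^\alpha)\ge p^{\Lambda(y,\alpha)-C_n}.\tag{5}$$

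So for every arrangement of the balls and their multiplicities, the exponent in (4) is optimal up to an additive constant. The first term in $\Lambda$ contributes at most $\Delta(y;p^\alpha)$ to (4). The second term is what (1) misses.

The method also applies when the numbers of equations and variables differ. Let $J_{s,n}(a;N)$ count the solutions modulo $N$ of the Hilbert–Kamke system
$$x_1^k+\dots+x_s^k\equiv a_k\bmod N,\qquad 1\le k\le n.$$

**Theorem 1.3.** *For all $s,n\ge1$ and $\varepsilon>0$,*
$$\max_a J_{s,n}(a;N)\le C_{s,n,\varepsilon}N^{s-\min(n,\rho(s))+\varepsilon}.$$
*The left side is at least $N^{s-\min(n,\rho(s))}$ for infinitely many $N$.*

For $a=0$, $s\ge n$ and powers of a large prime, a sharper bound is in [HW2]. For $n\ge3$ and $s>n(n+1)/2+2$, the upper bound follows from Hua's theorem [H] on the singular series of Tarry's problem.

The conjecture (1) arose in Fourier restriction theory. Put $\gamma(t)=(t,\dots,t^n)$, $D=n(n+1)/2$ and
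$$\mathcal E_Ng(\xi)=\frac1N\sum_{t\bmod N}g(t)e^{2\pi i\xi\cdot\gamma(t)/N},\qquad \xi\in(\mathbb Z/N\mathbb Z)^n.$$
Let $A_N(r,q)$ be the norm of $\mathcal E_N$ from $L^r$, with normalised counting measure, to $\ell^q$. Write $r'$ for the exponent dual to $r$. In [HW1], restriction estimates for this curve are deduced from (1) in the range $q\ge n(n+2)/2$, $q\ge Dr'$. By Theorem 1.1 that deduction is unavailable for $n\ge4$. However, the estimates hold in a larger range, and usually without any loss.

**Theorem 1.4.** *Let $n\ge 2$, $1<r\le\infty$ and $1\le q<\infty$.*

*(a) The bound $A_N(r,q)\le C_\varepsilon N^\varepsilon$ holds for every $\varepsilon>0$ if and only if $q\ge D+1$ and $q\ge Dr'$.*

*(b) Suppose that $q>Dr'$. Then $\sup_NA_N(r,q)<\infty$ if and only if $q>q_n$, where $q_2=6$ and $q_n=D+2$ for $n\ge3$.*

The parabola is treated, with an $N^\varepsilon$ loss, in [HW1]; see [K] for squarefree $N$. Part (a) combines the passage to the $p$-adic numbers proposed in [HW1] with Drury's euclidean argument [D], and we claim no novelty for that method. It loses a constant factor at each prime dividing $N$. The content of (b) is that the product of these factors converges. We do not decide whether the bound is uniform on the line $q=Dr'$, and we have not optimised the power of $\alpha$ in (4).

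## 2. Notation and preliminaries

### 2.1. Passing to $\mathbb Z_p$

Let $\mu$ denote normalised Haar measure on $\mathbb Z_p^s$. The number of solutions of a system of congruences modulo $p^\alpha$ is $p^{s\alpha}$ times the measure of its solution set. We write
$$P_k(x)=\sum_jx_j^k,\qquad V(x)=\prod_{j<l}(x_j-x_l),$$
and $V(x_S)$ for the product over pairs in a set $S$ of indices.

By Newton's identities, $F_x\equiv F_y\bmod N$ implies $P_k(x)\equiv P_k(y)\bmod N$ for $k\le n$. Conversely, these congruences imply $F_x\equiv F_y$ modulo $N/\gcd(N,n!)$. Hence Theorem 1.1 also holds for the count defined by power sums.

We use the $p$-adic change of variables formula [I, §7.4]. Let $\Phi:\mathbb Z_p^m\to\mathbb Z_p^m$ be a polynomial map with components of degrees at most $1,\dots,m$, whose Jacobian does not vanish on a measurable set $U$. By Bézout's theorem $\Phi$ is at most $m!$-to-one on $U$, so
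$$\mu(\Phi(U))\le\int_U|\det D\Phi|\,d\mu\le m!\,\mu(\Phi(U)).\tag{6}$$

### 2.2. The functions $\tau$, $\rho$ and $\beta$

The function $\tau$ is convex and $\beta$ is nondecreasing. The function $\rho$ is concave, with $\rho(0)=0$ and $\rho(1)=1$. Hence $\rho$ is subadditive, $\rho(c)/c$ is nonincreasing, and
$$\kappa_c=2-2\,\frac{\rho(c)-1}{c-1}$$
is nondecreasing. In particular,
$$\tau\big(\max(c\rho(m)/m,\,1)\big)\le c\qquad\text{for }1\le c\le m.\tag{7}$$
For an integer $c$ and real $0\le b\le c$ we also have
$$bc-c+\tau(c-b)=\beta(c)+\beta(b).\tag{8}$$
Indeed, the two sides agree at integers $b$ and are linear in between.

### 2.3. Terminal clusters

**Lemma 2.1.** *In the notation of (3):*

1. *If $B_j\cap B_l\neq\emptyset$, then $k_j=k_l$ and $B_j=B_l$. Thus the terminal clusters partition $\{1,\dots,n\}$.*
2. *Every $x\in B_1\times\dots\times B_n$ has the same $k_j$, $Q_j$ and $\mathcal A_t$ as $y$.*
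3. *If $F_x\equiv F_y\bmod p^\alpha$, then some permutation of $x$ lies in $B_1\times\dots\times B_n$.*

*Proof.* (1) Suppose $k_j\le k_l$. Then $v(y_j-y_l)\ge k_j$, so $C_j(t)=C_l(t)$ for $t\le k_j$, and (3) gives $k_l=k_j$.

(2) If $B_j\ne B_l$, then $v(x_j-x_l)=v(y_j-y_l)$. If $B_j=B_l$, both valuations are at least $k_j$. So $C_j(t)$ is the same for $x$ and $y$ whenever $t\le k_j$.

(3) Write $F_x(y_j+Z)=\sum_ic_iZ^i$. By multiplicativity of the Gauss norm,
$$\varphi_x(t):=\min_i\big(v(c_i)+it\big)=\sum_l\min\big(v(y_j-x_l),t\big).$$
For $t<k_j$ we have $\varphi_y(t)=\int_0^t|C_j|<\alpha$, so the congruence forces $\varphi_x(t)=\varphi_y(t)$. Comparing slopes just to the left of $k_j$ shows that $B_j$ contains exactly $|Q_j|$ of the $x_l$. ∎

### 2.4. Notation and constants

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $n$, $s$ and any fixed exponents, but not on $p$, $\alpha$ or $N$. Our counting functions are multiplicative in $N$. Moreover $\prod_{p^\alpha\|N}C\alpha^{C}\le C_\varepsilon N^\varepsilon$ by the divisor bound. So it suffices to prove the upper bounds in Theorems 1.1 and 1.3 for $N=p^\alpha$, with a factor $C\alpha^C$ in place of $N^\varepsilon$.

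## 3. Power sum congruences with prescribed clusters

Fix $x^0\in\mathbb Z_p^s$ with distinct coordinates. Let $d=(d_{jl})_{j\ne l}$, where $d_{jl}=v(x^0_j-x^0_l)$, and call $d$ the *type* of $x^0$. Let $X_d$ be the set of all points of type $d$. They have the same partitions $\mathcal P_t$, and $\mathcal P_t=\mathcal P_{\lceil t\rceil}$.

The set $X_d$ lies in the lattice
$$M=\{\xi\in\mathbb Z_p^s:v(\xi_j-\xi_l)\ge d_{jl}\ \text{ for all }j\ne l\}.$$
Membership of $M$ means that, for each integer $t\geq1$, the digit of $p^{t-1}$ is constant on every cluster of $\mathcal P_t$. Hence
$$\mu(M)=p^{-\sum_{t\ge1}\sum_{C\in\mathcal P_t}(|C|-1)},\qquad p^{t-1}\mathbf 1_C\in M\quad(C\in\mathcal P_t).\tag{9}$$

The indices can be ordered so that every cluster is an interval. The type is then determined by its $s-1$ entries at consecutive indices. So there are at most $s!(A+1)^{s-1}$ types with all entries at most $A$.

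For $w\in[0,1]^s$ write $w(C)=\sum_{j\in C}w_j$.

**Proposition 3.1.** *Let $w\in[0,1]^s$ satisfy $\sum_jw_j\le n$. For any $a_1,\dots,a_n\in\mathbb Z_p$,*
$$\mu\{x\in X_d:P_k(x)\equiv a_k\bmod p^\alpha,\ 1\le k\le n\}\lesssim p^{-W(w)},$$
*where*
$$W(w)=\alpha\sum_jw_j+\int_0^\infty\sum_{C\in\mathcal P_t}\big[|C|-\tau(\max(w(C),1))\big]\,dt .$$

To prove this, we bound from below the Jacobian of the power sums in coordinates adapted to $M$. For $x\in X_d$ and $H\in\mathbb Q_p[X]$, put
$$\|H\|=\max_{\xi\in M}\Big|\sum_j\xi_jH(x_j)\Big|.$$
For a set $S$ of indices, put
$$\Theta(S)=\sum_{t\ge1}\sum_{C\in\mathcal P_t}\big[\tau(\max(|C\cap S|,1))-1\big].$$

**Lemma 3.2.** *If $H$ is monic and $\deg H<|S|$, then for some $j\in S$,*
$$\|H\|\ge s^{-2}p^{-(\Theta(S)-\Theta(S\setminus\{j\}))}.$$

*Proof.* For an integer $t\ge1$ and $C\in\mathcal P_t$, let $\nu_t(C)$ count, with multiplicity, the roots of $H$ in the disc
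$$\{z\in\overline{\mathbb Q}_p:v(z-x_j)>t-1\},\qquad j\in C.$$
The disc does not depend on the choice of $j\in C$. Discs at the same level are disjoint, and they are nested in the same way as the clusters.

Since $\deg H<|S|$, the pigeonhole principle gives a chain $C_1\supset C_2\supset\cdots$ with $C_t\in\mathcal P_t$ and $\nu_t(C_t)<|C_t\cap S|$. The chain ends in a singleton $\{j\}$ with $j\in S$. If $H(x_j)=0$, then $\nu_t(C_t)\ge1$ for all $t$, which is impossible once $C_t=\{j\}$. So there is an integer $u\ge0$ such that $\nu_t(C_t)\geq 1$ exactly for $1\le t\le u$.

Every root $z$ satisfies $v(x_j-z)\le u$, and $v(H(x_j))\le\sum_t\nu_t(C_t)$. Therefore
$$u+v(H(x_j))\le\sum_{t\le u}(\nu_t(C_t)+1)\le\sum_{t:\,|C_t\cap S|\ge2}|C_t\cap S|=\Theta(S)-\Theta(S\setminus\{j\}).$$

Let $K=\lfloor\log_ps\rfloor$ and $C=C_{u+K+1}$. For $l\in C$, factoring $H$ shows that $H(x_l)/H(x_j)\equiv1\bmod p^{K+1}$. Since $v(|C|)\le K$, we get
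$$v\Big(\sum_{l\in C}H(x_l)\Big)\le v(H(x_j))+K.$$
Now take $\xi=p^{u+K}\mathbf 1_C$, which lies in $M$ by (9), and use $p^{2K}\le s^2$. ∎

*Proof of Proposition 3.1.* First let $w=\mathbf 1_S$, with $m=|S|\le n$. If $m=0$ the claim follows from (9), so assume $m\ge1$.

Choose a $\mathbb Z_p$-basis $\xi^1,\dots,\xi^s$ of $M$, and put $\lambda_i(H)=\sum_j\xi^i_jH(x_j)$. Then $\|H\|=\max_i|\lambda_i(H)|$. In the coordinates given by this basis, the Jacobian matrix of $(P_1,\dots,P_m)$ at $x$ has entries $k\lambda_i(X^{k-1})$.

Apply Gaussian elimination to $1,X,\dots,X^{m-1}$, choosing the largest pivot in each row. This gives monic polynomials $H_k$ of degree $k$ and indices $i_k$, for $0\le k<m$, such that
$$\lambda_{i_0}(H_k)=\dots=\lambda_{i_{k-1}}(H_k)=0,\qquad|\lambda_{i_k}(H_k)|=\|H_k\|.$$
The pivots are nonzero by Lemma 3.2. The corresponding minor of the Jacobian matrix has absolute value $|m!|\prod_k\|H_k\|$.

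Apply Lemma 3.2 to $H_{m-1}$ and $S$, then to $H_{m-2}$ and the resulting set $S\setminus\{j\}$, and so on. The exponents telescope. So at every point of $X_d$ some $m\times m$ minor has absolute value $\gtrsim p^{-\Theta(S)}$.

Partition the solution set according to which minor is large. On each part, fix the other $s-m$ coordinates and apply (6). The total measure is
$$\lesssim\mu(M)\,p^{-m\alpha+\Theta(S)}=p^{-W(\mathbf 1_S)}.$$

For general $w$ we use the standard device of systematic sampling. Order the indices so that every cluster is an interval. Place half-open intervals of lengths $w_j$ end to end on the real line in this order. Let $S$ consist of those $j$ whose interval meets $\theta+\mathbb Z$, where $\theta$ is uniform in $[0,1)$.

Then $|S|\le n$, and $|S|$ has mean $\sum_j w_j$. For each cluster, $|C\cap S|$ has mean $w(C)$ and takes only the values $\lfloor w(C)\rfloor$ and $\lceil w(C)\rceil$. The function $\tau(\max(\cdot,1))$ is linear between consecutive integers, so $W(\mathbf 1_S)$ has mean $W(w)$. Thus some $S$ satisfies $W(\mathbf 1_S)\ge W(w)$. ∎

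Only finitely many types need be considered. Choose $K=K(s)$ with $\binom s22^{-K}\le1/2$. In any coset of $p^\alpha\mathbb Z_p^s$, the points with all $v(x_j-x_l)<\alpha+K$ make up at least half of the measure. Hence for any union $U$ of such cosets,
$$\mu(U)\lesssim\alpha^{s-1}\sup_d\mu(U\cap X_d).\tag{10}$$

## 4. The upper bounds in Theorems 1.1–1.3

### 4.1. Proof of (4)

By (10) and Lemma 2.1(3), it suffices to bound the measure of the solutions in $X_d$, where $d$ is the type of a point of $B_1\times\dots\times B_n$. By Lemma 2.1(2), the active clusters of this type are those of $y$.

Apply Proposition 3.1 with $s=n$ and
$$w_j=\rho(|Q_j|)/|Q_j|.\tag{11}$$
An inactive cluster lies inside one terminal cluster, so its contribution to $W(w)$ is nonnegative by (7). For an active cluster, $w(C)=|C|-b(C)\ge1$. Also, by (3),
$$\alpha\sum_j(1-w_j)=\sum_j(1-w_j)\int_0^{k_j}|C_j(t)|\,dt=\int_0^\infty\sum_{C\in\mathcal A_t}b(C)|C|\,dt.$$
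Together with (8), this gives the identity
$$\alpha\sum_jw_j+\int_0^\infty\sum_{C\in\mathcal A_t}\big[|C|-\tau(w(C))\big]\,dt=n\alpha-\Lambda(y,\alpha).\tag{12}$$
Hence $W(w)\ge n\alpha-\Lambda(y,\alpha)$, which proves (4).

### 4.2. The upper bound in Theorem 1.1

Active singletons contribute nothing to $\Lambda$. Let $C$ be active with $c=|C|\ge2$. Subadditivity of $\rho$ gives $b(C)\le c-\rho(c)$. By (8),
$$\beta(c)+\beta(b(C))\le\beta(c)+\beta(c-\rho(c))=c(c-\rho(c))=\kappa_c\binom c2\le\kappa_n\binom c2.$$
There are no active clusters for $t>\alpha$. Therefore
$$\Lambda(y,\alpha)\le\kappa_n\int_0^\alpha\sum_{C\in\mathcal P_t(y)}\binom{|C|}2\,dt=\kappa_n\sum_{j<l}\min(v(y_j-y_l),\alpha).$$
So $p^{\Lambda(y,\alpha)}\le\Delta(y;p^\alpha)^{\kappa_n}$, and (4) gives the result.

### 4.3. The upper bound in Theorem 1.3

Take $w_j=\min(n,\rho(s))/s$ for every $j$. By (7), $W(w)\ge\alpha\min(n,\rho(s))$ for every type. Now apply Proposition 3.1 and (10).

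## 5. The lower bounds in Theorems 1.1–1.3

### 5.1. Sharpness in Theorem 1.3

If $\rho(s)\ge n$, average over $a$. Otherwise let $m=\lfloor\rho(s)\rfloor$ and $N=L^{m+1}$, and consider the $(N/L)^s$ residue classes $x$ divisible by $L$. For these, $P_k(x)\equiv0\bmod N$ when $k>m$, and $P_k(x)$ takes at most $N/L^k$ values when $k\le m$. By (2), some $a$ therefore has at least
$$N^{s-m}L^{\tau(m)-s}=N^{s-\rho(s)}$$
solutions.

### 5.2. Sharpness in Theorem 1.1

Let $p\equiv1\bmod n$, and let $\omega\in\mathbb Z_p$ be a primitive $n$th root of unity. Put $m=\lfloor\rho(n)\rfloor\le n-1$. Take $\alpha$ divisible by $n(m+1)$, and let $y_j=p^{\alpha/n}\omega^j$ (or integers congruent to these modulo $p^\alpha$). Then
$$F_y\equiv X^n\bmod p^\alpha,\qquad\Delta(y;p^\alpha)=p^{\alpha(n-1)/2}.$$
We need a lower bound for the number of factorisations of $X^n$. For large $p$ this is in [HW2], and the following argument covers our primes.

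Put $h=\alpha/(m+1)$ and $x=p^hz$, with $z_j\equiv\omega^j\bmod p$. Since $p>n$, we have $F_x\equiv X^n\bmod p^\alpha$ provided that
$$P_k(z)\equiv0\bmod p^{\alpha-kh},\qquad1\le k\le m.$$
At the point $(\omega^j)_j$, the map $(P_1,\dots,P_m)$ vanishes and has Jacobian of rank $m$ modulo $p$. By Hensel's lemma, the admissible $z$ have measure $p^{-n}\prod_{k\le m}p^{1-\alpha+kh}$. Using (2),
$$\mathcal N(y;p^\alpha)\ge p^{n\alpha-nh-n-m\alpha+h\tau(m)}=p^{-n}p^{\alpha(n-\rho(n))}=p^{-n}\Delta(y;p^\alpha)^{\kappa_n}.$$
Letting $\alpha\to\infty$ completes the proof of Theorem 1.1.

### 5.3. Proof of (5)

**Lemma 5.1.** *Let $x\in\mathbb Z_p^n$ have distinct coordinates. Put $s_j=\max_{l\ne j}v(x_j-x_l)$ and*
$$W^*(S)=\alpha|S|+\sum_{j\notin S}s_j-v(V(x_S)).$$
*Then $\mathcal N(x;p^\alpha)\ge p^{\,n\alpha-n-\max_SW^*(S)}$.*

*Proof.* Identify polynomials of degree less than $n$ with their coefficient vectors. Put
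$$G_j=F_x/(X-x_j),\qquad L=\bigoplus_jp^{s_j+1}\mathbb Z_pG_j,\qquad U=\prod_j(x_j+p^{s_j+1}\mathbb Z_p).$$

We claim that every element of $F_x+L$ equals $F_{x'}$ for some $x'\in U$. Let $H=\sum_lu_lG_l\in L$ and substitute $X=x_j+p^{s_j+1}Z$. Then
$$\frac{F_x+H}{p^{s_j+1}G_j}=Z+p^{-s_j-1}u_j+Z\sum_{l\ne j}\frac{u_l}{X-x_l}.$$
The last term is a contraction of $\mathbb Z_p$, since $v(u_l)>v(x_j-x_l)$. So there is a root $Z\in\mathbb Z_p$. The factors of $U$ are disjoint, which proves the claim.

On $U$ the Jacobian of $x'\mapsto F_{x'}$ has absolute value $|V(x)|$. By (6), the solutions of $F_{x'}\equiv F_x\bmod p^\alpha$ have measure at least $\mu(L\cap p^\alpha\mathbb Z_p^n)/|V(x)|$.

Let $p^{e_1},\dots,p^{e_n}$ be the elementary divisors of $L$ in increasing order, and let $m$ be the number of $e_i$ less than $\alpha$. Then
$$\mu(L\cap p^\alpha\mathbb Z_p^n)=p^{-m\alpha-\sum_{i>m}e_i},\qquad\sum_ie_i=\sum_j(s_j+1)+v(V(x)).$$
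For $|S|=m$, any maximal minor of the vectors $G_j$, $j\in S$, is an integer polynomial in $x$. It vanishes when two coordinates in $S$ coincide, so it is divisible by $V(x_S)$. Since $e_1+\dots+e_m$ is the least valuation of an $m\times m$ minor of a basis of $L$, some such $S$ satisfies
$$e_1+\dots+e_m\ge\sum_{j\in S}(s_j+1)+v(V(x_S)).$$
Combining these facts, the solutions have measure at least $p^{-W^*(S)-n}$. ∎

Let $w$ be as in (11). For each $j$ put
$$g_j=\alpha-\int_{\{0<t\le k_j:\ |C_j(t)|\ge2\}}\lceil w(C_j(t))\rceil\,dt .$$
By (3), $g_j\ge0$, and $g_j$ depends only on $Q_j$. For each terminal cluster $Q=Q_j$ with $|Q|\ge2$, set
$$h_Q=k_j+g_j/\lceil w(Q)\rceil.$$
Since $p\ge n$, we can choose points $x_l\in B_j$, $l\in Q$, whose differences all have valuation $\lceil h_Q\rceil$. If $Q_j=\{j\}$, take $x_j=y_j$.

For this $x$,
$$W^*(S)=\alpha|S|+\int_0^\infty\sum_{C\in\mathcal P_t(x),\,|C|\ge2}\big[|C|-\tau(|C\cap S|)\big]\,dt=\Psi(\mathbf 1_S)+O_n(1),$$
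where the error comes from rounding the $h_Q$, and
$$\Psi(u)=\alpha\sum_ju_j+\int_0^\infty\!\!\sum_{C\in\mathcal A_t,\,|C|\ge2}\!\!\big[|C|-\tau(u(C))\big]dt+\sum_{|Q|\ge2}(h_Q-k_Q)\big[|Q|-\tau(u(Q))\big].$$
Here $k_Q$ is the common value of $k_j$ for $j\in Q$. Since $\tau(w(Q))=|Q|$, identity (12) gives $\Psi(w)=n\alpha-\Lambda(y,\alpha)$.

For $a>0$ we have $\tau(a')\ge\tau(a)+\lceil a\rceil(a'-a)$. Apply this to each term of $\Psi$. By the choice of $h_Q$, the coefficient of $u_j-w_j$ vanishes when $|Q_j|\ge2$. When $|Q_j|=1$ we have $w_j=1$. So for $u\in[0,1]^n$,
$$\Psi(u)-\Psi(w)\le\sum_{j:\,|Q_j|=1}g_j(u_j-1)\le0.$$
Thus $\max_SW^*(S)\le n\alpha-\Lambda(y,\alpha)+O_n(1)$, and Lemma 5.1 gives (5). The constancy of $\Lambda$ follows from Lemma 2.1(2). This completes the proof of Theorem 1.2.

## 6. The estimates in Theorem 1.4

Let $\psi$ be the standard character of $\mathbb Q_p$, with kernel $\mathbb Z_p$. Define
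$$\mathcal Eg(\xi)=\int_{\mathbb Z_p}g(t)\psi(\xi\cdot\gamma(t))\,d\mu(t),\qquad\xi\in(\mathbb Q_p/\mathbb Z_p)^n,$$
and let $K_p(r,q)$ be its norm from $L^r$ to $\ell^q$. Then $A_{p^\alpha}\le K_p$ for every $\alpha$. If $r\le q$, the Chinese remainder theorem and Minkowski's inequality give
$$A_N(r,q)\le\prod_{p\mid N}K_p(r,q).\tag{13}$$
The following version of Drury's theorem is proved in the appendix.

**Proposition 6.1.** *If $q>D+1$ and $q>Dr'$, then $\sup_pK_p(r,q)<\infty$.*

### 6.1. Sufficiency in (a)

Decreasing $r$ can only increase the norm. So if $r>q$ we may replace $r$ by $q$, since $q\ge D+1$ is equivalent to $q\ge Dq'$. For $q_1>q$, Hölder's inequality, (13) and Proposition 6.1 give
$$A_N(r,q)\le N^{n(1/q-1/q_1)}\prod_{p\mid N}C .$$
Take $q_1$ close to $q$.

### 6.2. The necessary conditions

Let $N=p^{nk}$, and let $g$ be the indicator of the multiples of $p^k$. Then $\mathcal E_Ng=p^{-k}$ at the $p^{kD}$ points $\xi$ with $p^{(n-i)k}\mid\xi_i$ for all $i$. Since $\|g\|_r=p^{-k/r}$, the bound in (a) forces $q\ge Dr'$.

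We next use a standard fact. If $f\in\mathbb Z_p[t]$, $m\ge2$ and $p\nmid f'(c)$, then
$$\int_{c+p\mathbb Z_p}\psi(p^{-m}f(t))\,d\mu(t)=0.\tag{14}$$
This follows by averaging over translations by $p^{m-1}\mathbb Z_p$.

Let $p>n$. As in the classical treatment of Tarry's problem, consider the phases
$$P(t)=\sum_{i=1}^nb_ip^{-ik}(t-c)^i,\qquad0\le c<p^k,\quad0\le b_i<p^{ik},\quad p\nmid b_n.$$
By (14) and rescaling, each shell $v(t-c)=j<k$ contributes zero to $\int\psi(P)$. So $\int\psi(P)=p^{-k}$.

After discarding constant terms, these phases give distinct nonzero frequencies $\xi$. Indeed, the top two coefficients determine $b_n$ and $c$, and then the other $b_i$ are determined. Hence
$$\|\mathcal E_{p^{nk}}1\|_q^q\ge1+(1-1/p)\,p^{k(D+1-q)}.$$
Letting $k\to\infty$ shows that (a) requires $q\ge D+1$. Taking $k=1$ and multiplying over primes shows that a uniform bound requires $q>D+2$.

When $n=2$, quadratic Gauss sums give $\|\mathcal E_p1\|_q^q=1+p(p-1)p^{-q/2}$ for odd $p$. So a uniform bound then requires $q>6$.

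### 6.3. Sufficiency in (b)

Assume $q>q_n$ and $q>Dr'$. If $r\ge q$, replace $r$ by a number in $(D+1,q)$, which preserves these conditions. So we may assume $r<q$. Put
$$\sigma_p=\sum_{\xi\ne0}|\mathcal E1(\xi)|^q .$$
The next lemma is the convergence of Hua's singular series [H]. We include the short proof.

**Lemma 6.2.** *For $p>n$ we have $\sigma_p\lesssim p^{D+1-q}+p^{n-q/2}$. In particular, $\sum_p\sigma_p<\infty$.*

*Proof.* Identify $\xi$ with $P=\xi\cdot\gamma$, and let $p^m$ be the order of $\xi$. If $m=1$, Weil's bound gives $|\mathcal E1(\xi)|\le(n-1)p^{-1/2}$. These terms contribute $\lesssim p^{n-q/2}$.

If $m\ge2$, then by (14) fewer than $n$ cosets of $p\mathbb Z_p$ contribute to the integral. With $P_c(t)=P(c+pt)-P(c)$, this gives
$$|\mathcal E1(P)|^q\le n^qp^{-q}\sum_{c=0}^{p-1}|\mathcal E1(P_c)|^q.$$
For each $c$, the map $P\mapsto P_c$ on $(\mathbb Q_p/\mathbb Z_p)^n$ is $p^D$-to-one. So these terms contribute at most $n^qp^{D+1-q}\|\mathcal E1\|_q^q$, and $\|\mathcal E1\|_q\lesssim1$ by Proposition 6.1.

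Finally, $q_n=\max(D+2,2n+2)$, so both exponents are less than $-1$. ∎

**Lemma 6.3.** *For all sufficiently large $p$, $K_p(r,q)^q\le1+2^q\sigma_p$.*

*Proof.* Let $\|g\|_r=1$. We may assume $\|\mathcal Eg\|_q\ge1$. Put $\eta=\max|\mathcal Eg|\le1$. We first show that $\eta\to1$ as $p\to\infty$, uniformly in such $g$.

Choose $q_0<q$ so that Proposition 6.1 applies to $(r,q_0)$. Fix $\lambda>0$ and let $\Gamma=\{\xi:|\mathcal Eg(\xi)|>\lambda\}$. Then
$$|\Gamma|\lesssim\lambda^{-q_0},\qquad\sum_{\xi\notin\Gamma}|\mathcal Eg(\xi)|^q\lesssim\lambda^{q-q_0}.$$
The unit vectors $\psi(\xi\cdot\gamma(\cdot))\in L^2$ have pairwise inner products of modulus at most $\sigma_p^{1/q}$. Hence $\mathcal E:L^2\to\ell^2(\Gamma)$ has norm at most $(1+|\Gamma|\sigma_p^{1/q})^{1/2}=1+o(1)$.

Let $r_0=\min(r,2)$, and note that $r_0'<q$. Interpolation with the trivial bound $L^1\to\ell^\infty$ gives $\|\mathcal Eg\|_{\ell^{r_0'}(\Gamma)}\le1+o(1)$. Therefore
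$$1\le\|\mathcal Eg\|_q^q\le C\lambda^{q-q_0}+(1+o(1))\,\eta^{q-r_0'}.$$
Let $p\to\infty$ and then $\lambda\to0$. This shows that $\eta\to1$.

Multiplying $g$ by $\psi(\xi\cdot\gamma(\cdot))$ translates $\mathcal Eg$. After doing this and multiplying by a unimodular constant, we may assume that $\mathcal Eg(0)=\int g=\eta$.

Put $R=\max(r,2)<q$. Uniform convexity of $L^r$ [Ha] says that unit vectors $g_1,g_2$ satisfy
$$\|g_1-g_2\|_r^R\lesssim1-\|(g_1+g_2)/2\|_r .$$
Since $\|(g+1)/2\|_r\ge(1+\eta)/2$, we obtain $\|g-1\|_r^R\lesssim1-\eta$.

For $\xi\ne0$, write $\mathcal Eg=\mathcal E1+\mathcal E(g-1)$ and apply Proposition 6.1 to the second term. This gives
$$\|\mathcal Eg\|_q^q\le\eta^q+2^q\sigma_p+C(1-\eta)^{q/R}.$$
Since $q/R>1$ and $\eta\to1$, the last term is at most $1-\eta$ for large $p$. Also $\eta^q\le\eta$, and the lemma follows. ∎

Use Proposition 6.1 at the finitely many remaining primes. By Lemmas 6.2 and 6.3, the right side of (13) is then bounded independently of $N$. This completes the proof of Theorem 1.4.

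## 7. Appendix: proof of Proposition 6.1

We follow Drury [D], checking that the constants do not depend on $p$. First,
$$\int_{\mathbb Z_p^n}|V(x)|^{-\lambda}\,d\mu(x)\lesssim1\qquad\text{for }0\le\lambda<2/n.\tag{15}$$
Indeed, by (9) the contribution of $X_d$ is at most
$$p^{-\sum_{t\ge1}\sum_{C\in\mathcal P_t}(|C|-1)(1-\lambda|C|/2)}\le2^{-(1-\lambda n/2)\max d_{jl}},$$
and this is summable over types by the count in Section 3.

Let $\Omega$ be the set of $(1/r,1/q)\in[0,1]^2$ with $\sup_pK_p(r,q)<\infty$. It contains $(1,0)$, is convex by interpolation, and is closed under decreasing either coordinate. Suppose $(u,w)\in\Omega$. For $h=(0,h_2,\dots,h_n)$ define
$$TG(\xi)=\iint G(h,t)\,\psi\Big(\xi\cdot\sum_{j=1}^n\gamma(t+h_j)\Big)\,d\mu(t)\,d\mu(h).$$

For fixed $h$, the curve $\sum_j\gamma(t+h_j)$ is a translate of $M_h\gamma(t)$, where $M_h$ is an integral triangular matrix with determinant $n^n$. The transpose of $M_h$ acts on $(\mathbb Q_p/\mathbb Z_p)^n$ with fibres of size at most $n^n$. Hence
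$$\|TG\|_{1/w}\lesssim\int\|G(h,\cdot)\|_{1/u}\,d\mu(h).$$

The map $(h,t)\mapsto\sum_j\gamma(t+h_j)$ is at most $n!$-to-one and has Jacobian $\pm n!\,V(h)$. Changing variables and applying Plancherel's theorem gives
$$\|TG\|_2^2\lesssim\int\|G(h,\cdot)\|_2^2\,|V(h)|^{-1}\,d\mu(h).$$

Complex interpolation between these two bounds yields
$$\|TG\|_c\lesssim\Big(\int\|G(h,\cdot)\|_b^a\,|V(h)|^{-a\theta/2}\,d\mu(h)\Big)^{1/a},$$
where
$$\Big(\frac1a,\frac1b,\frac1c\Big)=(1-\theta)(1,u,w)+\theta\Big(\frac12,\frac12,\frac12\Big).$$
Fix $0<\theta<4/(n+2)$. Then $a\theta/2<2/n$, so the weight has bounded integral by (15).

Take $G(h,t)=\prod_jg(t+h_j)$. Then $TG=(\mathcal Eg)^n$, and $\|G(h,\cdot)\|_b\le\|g\|_{nb}^n$ by Hölder's inequality. Thus $\|\mathcal Eg\|_{nc}\lesssim\|g\|_{nb}$, and $\Omega$ is preserved by the contraction
$$(u,w)\mapsto\frac1n\Big((1-\theta)u+\frac\theta2,\ (1-\theta)w+\frac\theta2\Big).$$
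Both coordinates of its fixed point equal $\theta/(2(n-1+\theta))$, which tends to $1/(D+1)$ as $\theta\to4/(n+2)$.

So the closure of $\Omega$ contains the segment from $(1,0)$ to $(\frac1{D+1},\frac1{D+1})$, on which $u=1-Dw$. Any point with $w<1/(D+1)$ and $u<1-Dw$ is strictly smaller in both coordinates than some point of this segment. It therefore belongs to $\Omega$. ∎
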